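\documentclass{amsart}
\usepackage{amssymb, amsmath}

\title[Multiplier sections of cubic polynomials]{Cubic polynomials have no multiplier sections of period three or more}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\begin{document}
\begin{abstract}
We show that a polynomial $f(z)=z^3+az+b$ over $\bigcup_{m\geq 1}\CC(\lambda^{1/m})$ never has a rational point of period $N\geq 3$ and multiplier $\lambda$. This answers a question of Ingram, who proved finiteness for each $N$ and $m$ under a non-isotriviality hypothesis. More generally, the multiplier of such a point in a non-constant family over $\PP^1$ vanishes at no fewer than $2N/3$ parameters. We also prove Ingram's hypothesis for every $N\geq 3$.
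\end{abstract}

\maketitle

\section{Introduction}

Let $f(z)=z^3+az+b$, and let $z_1$ be a point of (exact) period $N$ for $f$, with orbit $z_1, \ldots, z_N$. The \emph{multiplier} of this cycle is
\[\lambda=(f^N)'(z_1)=f'(z_1)f'(z_2)\cdots f'(z_N).\]
It is invariant under conjugation, and so it fibres the moduli surface $\Pcal_3(N)$, of cubic polynomials with a marked point of period $N$, over the Riemann sphere $\widehat{\CC}$. This paper concerns the problem of writing the polynomial and the point as functions of the multiplier.

Let $X$ be a compact connected Riemann surface. A \emph{triple of period $N$} on $X$ consists of meromorphic functions $a, b, z_1\in\CC(X)$ such that $z_1$ has period $N$ for $z^3+az+b$, viewed as a polynomial over $\CC(X)$. Following Ingram \cite{ingram}, we call a triple on $\widehat{\CC}$, in the variable $w$, an \emph{$m$th-root multiplier section} if its multiplier is $w^m$, and a \emph{multiplier section} if moreover $m=1$.

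Ingram found infinitely many multiplier sections of period 1. In period 2 he showed that there are none, but that there are infinitely many $12$th-root multiplier sections. For the remaining periods he proved the following conditional statement \cite[Theorem~3]{ingram}. Here a fibration is \emph{isotrivial} if its smooth fibres are isomorphic to one another.
\begin{quote}
\emph{If $N\geq 3$ and the multiplier fibration of $\Pcal_3(N)$ is not isotrivial, then for each $X$ and each non-constant $\lambda\in\CC(X)$, only finitely many triples of period $N$ on $X$ have multiplier $\lambda$.}
\end{quote}
He noted that the hypothesis holds for $N=3$, and expected it to hold always. He then asked \cite[Question~1]{ingram} whether there is any multiplier section, or any $m$th-root multiplier section, of period $N\geq 3$. Our main result answers both parts of this question.

\begin{theorem}\label{th:main}
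For every $N\geq 3$ and every $m\geq 1$, there is no $m$th-root multiplier section of period $N$.
\end{theorem}

Together with Ingram's results, this says that multiplier sections exist exactly when $N=1$, and that $m$th-root multiplier sections exist for some $m$ exactly when $N\leq 2$. The only property of $w^m$ that matters in the proof is that it has a single zero.

\begin{theorem}\label{th:zeros}
Let $(a, b, z_1)$ be a triple of period $N\geq 3$ on $\widehat{\CC}$, with $a$ and $b$ not both constant. Then its multiplier vanishes at no fewer than $2N/3$ distinct points of $\widehat{\CC}$.
\end{theorem}

For an arbitrary pair $(X, \lambda)$ triples may well exist, since every curve in the space of marked cubics carries one. Here we remove the hypothesis from Ingram's theorem.

\begin{theorem}\label{th:isotrivial}
For every $N\geq 3$, the multiplier fibration of $\Pcal_3(N)$ is not isotrivial. Consequently, for each $X$ and each non-constant $\lambda\in\CC(X)$, only finitely many triples of period $N$ on $X$ have multiplier $\lambda$.
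\end{theorem}

By Theorems~\ref{th:zeros} and~\ref{th:isotrivial}, a non-constant rational function is the multiplier of only finitely many triples on $\widehat{\CC}$, even when all periods $N\geq 3$ are counted together.

We know of no earlier progress on Ingram's question, although there has been work nearby. A different elliptic fibration in period 2 is studied in \cite{cjp}, and the curves on which the multiplier vanishes are studied in \cite{ak, bkm}. Bounds for the periods of rational points over function fields were obtained by Doyle and Poonen \cite{dp} for $z^d+c$; see Ji and Xie \cite{jx} for other one-parameter families. No bound on the period can account for all of Theorem~\ref{th:main}, because triples of period 3 on $\widehat{\CC}$ are plentiful. Indeed, any three distinct elements of $\CC(w)$ are permuted cyclically by a monic cubic, which a translation puts in the form above.

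Our proof compares a critical value of $f$ with three consecutive points of the cycle. The three points define an elliptic curve, and the critical value is the abscissa of a point on it. The count of tangencies with the Betti foliation due to Ulmer and Urz\'ua \cite{uu} then gives an inequality of $abc$ type, which we sum around the cycle and test at each place. Applying $abc$ inequalities to differences of periodic points is an idea used by Looper \cite{looper}. The shape of a degenerating cubic with a bounded critical orbit, including the quadratic rescaling used below, is familiar from work of Branner and Hubbard \cite{bh}, Kiwi \cite{kiwi}, and Bonifant, Kiwi, and Milnor \cite{bkm}; we prove the little that we need.

We do not claim that the constant $2/3$ is optimal. Also, the proof makes use of the normal form in Ingram's definition, and so it leaves the following variant open.

\begin{question}
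Does Theorem~\ref{th:main} remain true for cubic polynomials over $\CC(w)$ whose leading coefficient is not a square?
\end{question}

In Section~\ref{sec:families} we fix notation and describe a triple near a pole of its coefficients. Section~\ref{sec:four} contains the inequality for four functions on $X$, and involves no dynamics. Theorems~\ref{th:main} and~\ref{th:zeros} are proved in Section~\ref{sec:main}, and Theorem~\ref{th:isotrivial} in Section~\ref{sec:fibre}.

\section{Families of cubic polynomials}\label{sec:families}

Let $X$ have genus $\gamma$, and put $K=\CC(X)$. For $p\in X$ with local coordinate $t$, we write $K_p=\CC((t))$ and $\Ocal_p=\CC[[t]]$. We extend $\ord=\ord_p$ to $\overline{K_p}$, keeping $\ord t=1$, and define an absolute value by $\log|x|_p=-\ord_p x$. The subscript is dropped when $p$ is fixed. The product formula reads $\sum_p\log|x|_p=0$ for $x\in K^*$.

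Fix a triple of period $N\geq 3$ on $X$, with multiplier $\lambda$, and index its cycle by $\ZZ/N\ZZ$, so that $f(z_i)=z_{i+1}$. Choose $c\in\overline{K}$ with $a=-3c^2$. The critical points of $f$ are $\pm c$, its critical values are $v_\pm=f(\pm c)=b\mp 2c^3$, and
\begin{equation}\label{eq:factor}
f'(z_i)=3(z_i-c)(z_i+c),\qquad z_{i+1}-v_\pm=(z_i\mp c)^2(z_i\pm 2c).
\end{equation}
For each $p$ we fix an embedding of $K(c)$ in $\overline{K_p}$.

Call $p$ \emph{good} if $a, b\in\Ocal_p$, and \emph{bad} otherwise. At a good point all of the $z_i$ lie in $\Ocal_p$, as they are roots of the monic polynomial $f^N(z)-z$. We will use the following standard fact several times.

\begin{lemma}\label{lem:collision}
Let $\phi\in\Ocal_p[z]$ have a cycle $x_1, \ldots, x_N\in\Ocal_p$ of period $N$ and multiplier $\lambda$. If two of the $x_i$ are congruent modulo $t$, then $\lambda\equiv 1\pmod t$.
\end{lemma}

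\begin{proof}
For $i\neq j$, write $\phi^N(z)-z=(z-x_i)(z-x_j)G(z)$ with $G\in\Ocal_p[z]$. Differentiating at $x_i$ gives $\lambda-1=(x_i-x_j)G(x_i)$.
\end{proof}

At a bad point, we set
\[g=g_p=\max\left\{\tfrac12\log|a|, \tfrac13\log|b|\right\}>0.\]

\begin{lemma}\label{lem:bad}
Let $p$ be bad. Then
\begin{enumerate}
\item $g=\max_i\log|z_i|$, and in particular $g$ is a positive integer;
\item $\max\{\log|v_+|, \log|v_-|\}=3g$;
\item for either sign, if $\log|v_\pm|=3g$, then $\log|z_i\mp c|=g$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\log|z|>g$, then $|f(z)|=|z|^3$ and the orbit of $z$ is unbounded. So $\log|z_i|\leq g$ for all $i$. Suppose that all of these inequalities are strict. Then $b=z_2-z_1^3-az_1$ has $\log|b|<3g$, whence $\log|a|=2g$ and
\[\left|\frac{z_{i+2}-z_{i+1}}{z_{i+1}-z_i}\right|=|z_i^2+z_iz_{i+1}+z_{i+1}^2+a|=|a|>1\]
for every $i$. This is impossible, as the product of these ratios is 1.

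Claim (2) follows from $v_++v_-=2b$ and $v_--v_+=4c^3$. Under the hypothesis of (3) we have $\log|z_{i+1}-v_\pm|=3g$. Each of the three linear factors of $z_{i+1}-v_\pm$ in \eqref{eq:factor} has absolute value at most $e^g$, and so each has absolute value exactly $e^g$.
\end{proof}

The next lemma will dispose of the families in which the same critical value is small at every bad point.

\begin{lemma}\label{lem:onesided}
Suppose that $a$ and $b$ are not both constant, that $c\in K$, and that $\log|v_+|_p<3g_p$ at every bad point $p$. Then for each $j$ there is a good point $p_j$ with $z_j(p_j)=-c(p_j)$.
\end{lemma}

\begin{proof}
There is at least one bad point, and by Lemma~\ref{lem:bad} the function $z_j+c$ has a pole at each of them. It therefore has a zero, which must be a good point.
\end{proof}

\section{Configurations of four points}\label{sec:four}

To four distinct elements $e_1, e_2, e_3, x$ of a field containing $\CC$ we attach the affine invariants
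\[s=\frac{e_3-e_1}{e_2-e_1},\qquad y=\frac{x-e_1}{e_2-e_1}.\]
We say that $(e_1, e_2, e_3; x)$ is \emph{moving} if its entries are distinct and $s$ and $y$ are not both in $\CC$.

Consider a moving quadruple in $\overline{K_p}$. If the six differences of its entries all have the same absolute value, then $s$ and $y$ have residues $s(p), y(p)\in\CC$, and we put
\[r_p=\min\{\ord(s-s(p)), \ord(y-y(p))\}>0.\]
Otherwise we put $r_p=0$. In both cases, define
\[\sigma_p(e_1, e_2, e_3; x)=\min_k\log|x-e_k|_p+1-r_p.\]
Applying $z\mapsto\alpha z+\beta$ to all four entries adds $\log|\alpha|_p$ to $\sigma_p$. For a moving quadruple in $K$, we have $\sigma_p=0$ for all but finitely many $p$.

\begin{proposition}\label{prop:four}
Every moving quadruple in $K$ satisfies
\[\sum_{p\in X}\sigma_p(e_1, e_2, e_3; x)\geq 2-2\gamma.\]
\end{proposition}

For constant $e_k$ this is the Riemann-Hurwitz formula for $x$. In general it is essentially a reformulation of the index count in \cite{uu}; the form $\eta$ below, and its zeros, are also studied in \cite{acz, cdmz}. We give a full proof, since we need these particular local terms, and must allow torsion sections.

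Let $X^\circ\subseteq X$ be the set on which the four functions take finite, distinct values. Over $X^\circ$ we have the family of elliptic curves
\[E: V^2=(U-e_1)(U-e_2)(U-e_3)\]
and, locally, the section $P=(x, \rho)$, where $\rho^2=\prod_k(x-e_k)$. Choose locally a basis $\omega_1, \omega_2$ of the periods of $dU/V$ and an elliptic logarithm $L$ of $P$, and write $L=\beta_1\omega_1+\beta_2\omega_2$ with real-valued $\beta_1, \beta_2$. Set
\[\eta=\omega_1\,d\beta_1+\omega_2\,d\beta_2=dL-\beta_1\,d\omega_1-\beta_2\,d\omega_2.\]
This is a real-analytic form of type $(1, 0)$. It does not depend on the basis or on the branch of $L$, it is unchanged if a point of order 2 is added to $P$, and it changes sign with $\rho$. Hence $\xi=\rho\eta$ is well defined on $X^\circ$. Since $X^\circ$ is connected, either $\eta\equiv 0$, or $\eta$ vanishes on no non-empty open set. Applying $z\mapsto \alpha z+\beta$ to the quadruple, with $\alpha$ and $\beta$ meromorphic, multiplies $\rho$ by $\alpha^{3/2}$ and $\eta$ by $\alpha^{-1/2}$, and so multiplies $\xi$ by $\alpha$.

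Now let $p$ be any point of $X$. We say that the quadruple is \emph{normalized} at $p$ if the $e_k$ are holomorphic at $p$ and do not all take the same value there, and $\rho$ is meromorphic at $p$. This can always be arranged by an affine change as above and a local base change of degree 2.

\begin{lemma}\label{lem:index}
Suppose that the quadruple is normalized at $p$. Let $o_k=\ord(x-e_k)$, and number the $e_k$ so that $o_1\geq o_2\geq o_3$.
\begin{enumerate}
\item If $\eta\not\equiv 0$, then $\eta$ has no zeros in a punctured disc about $p$, and the winding number of $\eta/dt$ about $p$ is $n-1$ for some integer $n\geq r_p$.
\item If $o_1>o_2+o_3$, then $\eta\not\equiv 0$ and $2n=o_1-o_2-o_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof $|\cdot|$ is the usual complex modulus. We first prove (1), together with the following assertion:
\begin{equation}\label{eq:pole}
\text{if $x$ has a pole at $p$, then $\eta\not\equiv0$ and $2n=-\ord x$.}
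\end{equation}

Suppose that the $e_k(p)$ are distinct. Then $\omega_1$, $\omega_2$, and $L$ extend holomorphically over $p$, and so does
\[h=L-\beta_1(p)\omega_1-\beta_2(p)\omega_2=\sum_j(\beta_j-\beta_j(p))\omega_j.\]
We have $h(p)=0$. Since the $\omega_j(p)$ are independent over the reals, we also have $\beta_j-\beta_j(p)=O(|h|)$, and so
\[\eta=dh+O(|h|)\,dt.\]
Thus $\eta\equiv 0$ if and only if $h\equiv 0$. Otherwise $dh$ dominates near $p$, and $n=\ord h\geq 1$. If $r_p>0$, an affine change with $\alpha(p)\neq 0,\infty$ makes the quadruple $(0, 1, s; y)$. Then $h$ is a holomorphic function of $(s, y)$ vanishing at $(s(p), y(p))$, and so $n\geq r_p$. If $x$ has a pole, then $P(p)$ is the origin and we may take $L(p)=0$. Then $h=L$ and $\ord x=-2\ord L$, which gives \eqref{eq:pole}.

Suppose instead that exactly two of the $e_k(p)$ agree, so that $r_p=0$. The equation for $E$ is then minimal, with multiplicative reduction. Near $p$ we therefore have $E\cong\CC^*/q^\ZZ$, where $q$ is holomorphic and vanishes at $p$, and $dU/V$ is a holomorphic unit $\theta$ times the standard invariant differential on $\CC^*$. The section $P$ is represented by a meromorphic function $u$. The function
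\[h=\log u-\frac{\ord u}{\ord q}\log q\]
has a branch holomorphic at $p$, and computing with the periods $2\pi i$ and $\log q$ gives
\[\frac{\eta}{\theta}=\frac{du}{u}-\frac{\log|u|}{\log|q|}\,\frac{dq}{q}=dh-\frac{\operatorname{Re}h}{\log|q|}\,\frac{dq}{q}.\]
If $\operatorname{Re}h(p)\neq 0$, the last term dominates and $n=0$. If $\operatorname{Re}h(p)=0$, then $|\operatorname{Re}h|\leq|h-h(p)|$. In that case either $h$ is constant and $\eta\equiv 0$, or $dh$ dominates and $n=\ord(h-h(p))\geq 1$. If $x$ has a pole, we may take $u(p)=1$ and $h=\log u$ with $h(p)=0$. Then $\ord x=-2\ord h$, which again gives \eqref{eq:pole}.

It remains to prove (2). If $x$ has a pole, every $o_k$ equals $\ord x$, and (2) is \eqref{eq:pole}. Otherwise the $o_k$ are non-negative, so the hypothesis gives $o_1>o_2\geq o_3$, and hence $\ord(e_1-e_k)=o_k$ for $k=2, 3$. The point $P+(e_1, 0)$ has abscissa
\[e_1+\frac{(e_1-e_2)(e_1-e_3)}{x-e_1},\]
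which has a pole of order $o_1-o_2-o_3$. This point gives the same form $\eta$ as $P$, and we apply \eqref{eq:pole} to it.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:four}]
Assume first that $\eta\not\equiv 0$. By Lemma~\ref{lem:index}, $\xi$ is a smooth, non-vanishing section of the canonical bundle outside of a finite set. If $\nu_p$ is the winding number of $\xi/dt$ about $p$, the Poincar\'e-Hopf theorem gives $\sum_p\nu_p=2\gamma-2$. So it suffices to show that $\nu_p\geq-\sigma_p$, that is,
\[\nu_p+1\geq\max_k\ord(x-e_k)+r_p.\]
An affine change adds $\ord\alpha$ to both sides, and a local base change of degree 2 doubles both sides. We may therefore assume that the quadruple is normalized, in which case the inequality reads
\[n+\tfrac12(o_1+o_2+o_3)\geq o_1+r_p.\]
If $r_p>0$, all of the $o_k$ vanish, and this is Lemma~\ref{lem:index}(1). If $r_p=0$, it follows from $n\geq 0$ when $o_1\leq o_2+o_3$, and from Lemma~\ref{lem:index}(2) otherwise.

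Now assume that $\eta\equiv 0$. Then $s$ is not constant, since otherwise the form $\xi$ attached to $(0, 1, s; y)$ would be $dy$, and $y$ would be constant too. Let $d_p$ be the local degree of $s$ at $p$. Put $m_p=d_p$ if $s(p)\in\{0, 1, \infty\}$, and $m_p=0$ otherwise, so that $\sum_p m_p=3\deg s$. We claim that
\begin{equation}\label{eq:flat}
\max_k\ord(x-e_k)-\tfrac13\sum_k\ord(x-e_k)\leq\tfrac13 m_p.
\end{equation}
Again we may normalize. Lemma~\ref{lem:index}(2) gives $o_1\leq o_2+o_3$, so $x$ has no pole. As the $e_k(p)$ are not all equal, $o_3=0$, and hence $o_1=o_2$. The left side of \eqref{eq:flat} is thus $o_1/3$, and if $o_1>0$ then $o_1\leq\ord(e_1-e_2)=m_p$. This proves the claim. Summing it, and using the product formula, we find that
\[\sum_p\max_k\ord_p(x-e_k)\leq\deg s.\]
On the other hand $r_p\leq d_p-m_p$, and so Riemann-Hurwitz gives
\[\sum_p(r_p-1)\leq(2\gamma-2+2\deg s)-3\deg s.\]
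The sum of the last two inequalities is the proposition.
\end{proof}

\section{The case $N\geq 3$}\label{sec:main}

We return to the notation of Section~\ref{sec:families}. Theorems~\ref{th:main} and~\ref{th:zeros} will follow from an inequality which holds in every genus.

\begin{proposition}\label{prop:main}
Let $(a, b, z_1)$ be a triple of period $N\geq 3$ on $X$, with $a$ and $b$ not both constant. Suppose that its multiplier $\lambda$ is not identically zero, and let $Z$ be the number of distinct zeros of $\lambda$. Then either $Z\geq N$, or
\[4(1-\gamma)+\sum_{p\textup{ bad}}(g_p-1)\leq\frac{6Z}{N}.\]
\end{proposition}

We will apply Proposition~\ref{prop:four} to the $2N$ quadruples $(z_i, z_{i+1}, z_{i+2}; v_\pm)$. The first alternative above accounts for the families in which this cannot be done.

\begin{lemma}\label{lem:moving}
If one of these quadruples is not moving, then $Z\geq N$.
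\end{lemma}

\begin{proof}
Changing the sign of $c$ if necessary, we have $v_+=z_{i+2}$, or $v_+=z_i+y(z_{i+1}-z_i)$ with $y\in\CC$. In particular $v_+\in K$, so that $c^2$ and $c^3$ lie in $K$, and hence $c\in K$. Moreover $\log|v_+|_p\leq g_p$ at each bad point. Lemma~\ref{lem:onesided} provides good points $p_1, \ldots, p_N$ with $z_j(p_j)=-c(p_j)$, and $\lambda$ vanishes at each of them. If $p_j=p_k$ with $j\neq k$, then $z_j$ and $z_k$ agree at this point, contradicting Lemma~\ref{lem:collision}.
\end{proof}

From now on we assume that all $2N$ quadruples are moving. For a cycle $\mathbf{x}=(x_1, \ldots, x_N)$, put
\[D(\mathbf{x})=\prod_{i=1}^N(x_{i+1}-x_i)(x_{i+2}-x_i)^2,\]
which is non-zero because $N\geq 3$. The quantity to be estimated is
\[A_p=\sum_{i=1}^N\sum_\pm\sigma_p(z_i, z_{i+1}, z_{i+2}; v_\pm)+\log|D(\mathbf{z})|_p-6\log|\lambda|_p.\]
It does not depend on the sign of $c$, nor on the embedding of $K(c)$ in $\overline{K_p}$.

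\begin{lemma}\label{lem:global}
We have $\sum_pA_p\geq 4N(1-\gamma)$.
\end{lemma}

\begin{proof}
The last two terms of $A_p$ sum to zero by the product formula. Fix $i$, and write $\sigma_p^\pm=\sigma_p(z_i, z_{i+1}, z_{i+2}; v_\pm)$. It is enough to show that $\sum_p(\sigma_p^++\sigma_p^-)\geq 4-4\gamma$. If $c\in K$, we simply apply Proposition~\ref{prop:four} twice.

Otherwise let $Y\to X$ be the double cover with function field $K(c)$, and let $R$ be its number of branch points. For $q\in Y$, let $\sigma_q$ be the local term of $(z_i, z_{i+1}, z_{i+2}; v_+)$, computed on $Y$. If $p$ has two preimages $q$ and $q'$, then $\sigma_p^++\sigma_p^-=\sigma_q+\sigma_{q'}$. If it has one preimage $q$, then $\ord_q=2\ord_p$, and the definition gives $\sigma_p^++\sigma_p^-=\sigma_q+1$. The Euler characteristic of $Y$ is $4-4\gamma-R$, and so Proposition~\ref{prop:four} on $Y$ gives
\[\sum_p(\sigma_p^++\sigma_p^-)=\sum_q\sigma_q+R\geq 4-4\gamma.\qedhere\]
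\end{proof}

We now bound each $A_p$ from above. Let $\epsilon_p=1$ if $\lambda(p)=0$, and $\epsilon_p=0$ otherwise. The next lemma is stated for a general polynomial, because it will be applied both to $f$ and to a rescaling of $f$.

\begin{lemma}\label{lem:integral}
Let $\phi\in\Ocal_p[z]$ have a cycle $\mathbf{x}$ in $\Ocal_p$ of period $N$ and multiplier $\lambda$. Let $\zeta\in\overline{K_p}$ be a critical point of $\phi$ with $|\zeta|\leq 1$, and put $v=\phi(\zeta)$. Suppose that $\ord(v-v_0)\geq 1$ for some $v_0\in\CC$, and that the quadruples below are moving. Then
\[\sum_{i=1}^N\sigma_p(x_i, x_{i+1}, x_{i+2}; v)+\tfrac12\log|D(\mathbf{x})|\leq 6\sum_{j=1}^N\log|x_j-\zeta|+3\epsilon_p.\]
\end{lemma}

\begin{proof}
If $|x_j-\zeta|<1$ for some $j$, then $|\phi'(x_j)|<1$, and so $\epsilon_p=1$. By Lemma~\ref{lem:collision} the $x_i$ are then distinct modulo $t$, and in particular $j$ is unique.

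Suppose first that $|D(\mathbf{x})|<1$. Then $x_i\equiv x_{i+1}$ or $x_i\equiv x_{i+2}$ modulo $t$ for some $i$, and applying $\phi$ shows that $x_i\equiv x_{i+2}$ for all $i$. So $\frac12\log|D(\mathbf{x})|\leq-N$, while each term $\sigma_p$ is at most 1. The left side is therefore at most 0, and by the first paragraph the right side is 0.

Now suppose that $|D(\mathbf{x})|=1$, so that any three consecutive $x_i$ are distinct modulo $t$. We claim that each term $\sigma_p$ is at most 0. If one of $x_i, x_{i+1}, x_{i+2}$ is congruent to $v_0$, the minimum in the definition of $\sigma_p$ is at most $-1$. If not, all six differences have absolute value 1, and $r_p\geq 1$ since $\ord(v-v_0)\geq 1$. This proves the claim, and also the lemma in the case that $|x_j-\zeta|=1$ for every $j$.

In the remaining case, let $j$ be the unique index with $|x_j-\zeta|<1$. Expanding $\phi$ about $\zeta$ gives $|x_{j+1}-v|\leq|x_j-\zeta|^2$. Three of the quadruples contain $x_{j+1}$, and each of these has $\sigma_p\leq 2\log|x_j-\zeta|+1$. Since the other terms are at most 0, the lemma follows.
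\end{proof}

\begin{lemma}\label{lem:goodbound}
If $p$ is good, then $A_p\leq 6\epsilon_p$.
\end{lemma}

\begin{proof}
Since $c^2\in\Ocal_p$, either $c\in\Ocal_p$ or $\ord(c^3)\geq\frac32$. In both cases $v_\pm=b\mp2c^3$ differs from a constant by an element of order at least 1. Apply Lemma~\ref{lem:integral} to $f$ with $\zeta=c$ and with $\zeta=-c$, and add the results, using $|\lambda|=\prod_j|z_j-c||z_j+c|$.
\end{proof}

\begin{lemma}\label{lem:badbound}
If $p$ is bad, then $A_p\leq N(1-g_p)+3\epsilon_p$.
\end{lemma}

\begin{proof}
Any critical value $v$ with $\log|v|=3g$ has $\sigma_p(z_i, z_{i+1}, z_{i+2}; v)=3g+1$ for all $i$. If both critical values have this size, then $\log|\lambda|=2Ng$ by Lemma~\ref{lem:bad}(3). As $\log|D(\mathbf{z})|\leq 3Ng$, we obtain
\[A_p\leq 2N(3g+1)+3Ng-12Ng=N(2-3g)\leq N(1-g).\]

Otherwise we may choose the sign of $c$ so that $\log|v_+|<\log|v_-|=3g$. Then $\log|c|=g$, because $v_--v_+=4c^3$. Since $g$ is an integer, $c^2\in K_p$ has even order, and so $c\in K_p$. In the coordinate $x=3c(z-c)$, the polynomial $f$ becomes
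\[\phi(x)=\kappa+x^2+\frac{x^3}{9c^2},\qquad\kappa=3c(v_+-c).\]
Put $x_i=3c(z_i-c)$ and $\ell_i=\log|x_i|$. By \eqref{eq:factor} and Lemma~\ref{lem:bad}(3) we have $|f'(z_i)|=|x_i|$. Thus the $\ell_i$ are integers, and their sum is $\log|\lambda|$. The change of coordinate adds $g$ to each term $\sigma_p$ involving $v_+$, and adds $3Ng$ to $\log|D|$. Hence $A_p=N(1-g)+B$, where
\[B=\sum_i\sigma_p(x_i, x_{i+1}, x_{i+2}; \kappa)+\log|D(\mathbf{x})|-6\sum_i\ell_i.\]
We must show that $B\leq 3\epsilon_p$.

Suppose that $\ell_i\leq 0$ and $\ell_{i+1}\leq 0$ for some $i$. The equation $\phi(x_i)=x_{i+1}$ shows that $\kappa\in\Ocal_p$, so $\phi\in\Ocal_p[x]$ and the whole cycle lies in $\Ocal_p$. Lemma~\ref{lem:integral} with $\zeta=0$, together with $|D(\mathbf{x})|\leq 1$, now gives $B\leq 3\epsilon_p$.

Suppose, finally, that no two consecutive $\ell_i$ are both non-positive. Since $|x_i|\leq|c|^2$, we have $|x_{i+1}-\kappa|\leq|x_i|^2$, and therefore
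\[\sigma_p(x_i, x_{i+1}, x_{i+2}; \kappa)\leq 1+2\min\{\ell_{i-1}, \ell_i, \ell_{i+1}\}.\]
The ultrametric inequality, in the form $\log|x_i-x_j|\leq\ell_i+\ell_j-\min\{\ell_i, \ell_j\}$, gives
\[\log|D(\mathbf{x})|\leq 6\sum_i\ell_i-\sum_i\min\{\ell_i, \ell_{i+1}\}-2\sum_i\min\{\ell_{i-1}, \ell_{i+1}\}.\]
Combining these,
\begin{equation}\label{eq:B}
B\leq\sum_i\big(1-\min\{\ell_i, \ell_{i+1}\}\big)-2\sum_i\delta_i,
\end{equation}
where
\[\delta_i=\min\{\ell_{i-1}, \ell_{i+1}\}-\min\{\ell_{i-1}, \ell_i, \ell_{i+1}\}\geq 0.\]
Let $I$ be the set of $i$ with $\ell_i\leq 0$. A pair $\{i, i+1\}$ disjoint from $I$ contributes at most 0 to the first sum in \eqref{eq:B}, since the $\ell_i$ are integers. Each $i\in I$ lies in two of the remaining pairs, so that sum is at most $2\sum_{i\in I}(1-\ell_i)$. For $i\in I$ we have $\ell_{i-1}, \ell_{i+1}\geq 1$, and hence $\delta_i\geq 1-\ell_i$. It follows that $B\leq 0$.
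\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
By Lemma~\ref{lem:moving} we may assume that all of the quadruples are moving. Lemmas~\ref{lem:global}, \ref{lem:goodbound}, and~\ref{lem:badbound} then give
\[4N(1-\gamma)\leq\sum_pA_p\leq 6Z-N\sum_{p\text{ bad}}(g_p-1).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:main} and~\ref{th:zeros}]
Theorem~\ref{th:zeros} is trivial if the multiplier is identically zero. Otherwise we apply Proposition~\ref{prop:main} with $\gamma=0$. Since each $g_p$ is at least 1, both alternatives give $Z\geq 2N/3$.

An $m$th-root multiplier section has non-constant multiplier, so $a$ and $b$ are not both constant. If its period were $N\geq 3$, Theorem~\ref{th:zeros} would show that $w^m$ vanishes at two distinct points of $\widehat{\CC}$, which it does not.
\end{proof}

\begin{remark}
The monic normal form enters through the integrality of orders of vanishing, notably in Lemma~\ref{lem:bad}(1). A cubic over $K$ with arbitrary leading coefficient is conjugate to a monic one only over a quadratic extension, and it may have $g_p=\frac12$. The term $N(1-g_p)$ in Lemma~\ref{lem:badbound} would then have the wrong sign.
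\end{remark}

\section{The fibre above $\lambda=0$}\label{sec:fibre}

Fix $N\geq 3$, and let $W$ be the set of $(a, b, z_1)\in\CC^3$ such that $z_1$ has period $N$ and multiplier different from 1. By the implicit function theorem, $W$ is a smooth surface. The involution $\tau(a, b, z_1)=(a, -b, -z_1)$ acts freely on $W$ and preserves each of the functions $u_i=f'(z_i)$, and the quotient $W/\tau$ is birational to $\Pcal_3(N)$. On both surfaces the generic fibre of $\lambda=u_1\cdots u_N$ is geometrically irreducible \cite[Proposition~6]{ingram}. We will show that the fibre above 0 contains a loop of curves, which an isotrivial fibration cannot.

\begin{lemma}\label{lem:loop}
On $W$, and also on $W/\tau$, the curve $\lambda=0$ is non-empty, and each of its irreducible components meets the union of the others in at least $N-1$ points.
\end{lemma}

\begin{proof}
For $f(z)=z^3+b$, the polynomial $f^n(0)\in\ZZ[b]$ is monic of degree $3^{n-1}$. Its derivative is congruent to 1 modulo 3, so its roots are simple. Since $3^{N-1}>\sum_{1\leq n<N}3^{n-1}$, there is some $b$ for which the critical point 0 has period $N$. Hence the curve is non-empty.

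Let $\Gamma$ be a component of $\lambda=0$ on $W$. Some $u_i$ vanishes on $\Gamma$. Let $X$ be the smooth projective model of $\Gamma$, with its tautological triple, for which we may take $c=z_i$. Then $v_+=z_{i+1}$, so Lemma~\ref{lem:onesided} applies. For each $j\neq i$ it gives a good point of $X$ at which $z_j=-c$. By Lemma~\ref{lem:collision} the cycle still has period $N$ there, so this good point lies over a point $q_j\in\Gamma$.

At $q_j$ the two critical points are $z_i$ and $z_j$, and so $u_k(q_j)=0$ exactly when $k\in\{i, j\}$. The $N-1$ points $q_j$ are therefore distinct, even modulo $\tau$. As $N-1\geq 2$, it also follows that no $u_j$ with $j\neq i$ vanishes identically on $\Gamma$. So a component of $u_j=0$ through $q_j$ is different from $\Gamma$, and the same is true of their images in $W/\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:isotrivial}]
Let $S$ be a smooth projective surface which contains $W/\tau$ as a dense open subset, and on which $\lambda$ extends to a morphism $S\to\PP^1$. (The same argument applies with $W$ in place of $W/\tau$.) Let $F$ be the reduced fibre above 0. Form the bipartite graph whose vertices are the components of $\lambda=0$ in $W/\tau$ and the points of $W/\tau$ lying on at least two of them, with edges given by incidence. By Lemma~\ref{lem:loop}, this finite graph is non-empty and every vertex has degree at least 2, so it contains a cycle. Consequently there is a non-zero class $\alpha\in H^1(F, \QQ)$ whose pull-back to the normalization of $F$ is zero. If $\Delta$ is a small disc about 0, then $S_\Delta=\lambda^{-1}(\Delta)$ deformation retracts onto $F$, and we regard $\alpha$ as a class on $S_\Delta$.

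Suppose that the fibration is isotrivial, with smooth fibre $C$. After a finite base change $T\to\PP^1$ it becomes birational to $C\times T$. So there is a surface $M$, obtained from $C\times T$ by successively blowing up points, and a surjective morphism $\pi:M\to S$ covering $T\to\PP^1$. Shrinking $\Delta$, choose a component $\Delta'\subseteq T$ of its preimage which is a disc, centred at a point above 0, and let $M'$ be the part of $M$ above $\Delta'$. The map $\pi:M'\to S_\Delta$ is a proper map of positive degree between connected oriented manifolds. It is therefore injective on rational cohomology, and $\pi^*\alpha\neq 0$.

Let $C_0\subseteq M'$ be the strict transform of the central fibre of $C\times\Delta'$. Blowing up points does not change $H^1$, so the restriction $H^1(M', \QQ)\to H^1(C_0, \QQ)$ is an isomorphism. But $C_0$ is a smooth curve, so the map $C_0\to F$ factors through the normalization of $F$, and $\pi^*\alpha$ restricts to zero on $C_0$. This contradiction shows that the fibration is not isotrivial. The finiteness statement now follows from the theorem of Ingram quoted in the introduction.
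\end{proof}

\end{document}
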